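# The sharp Gevrey threshold for kinetic Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Xu proved that $\partial_t+v\cdot\nabla_x-a(t,x,v)\Delta_v$, with $0<a\in G^s$ and $x,v\in\mathbb R^n$, is $G^s$-hypoelliptic for $s\ge3$. We show that this statement holds exactly for $s\ge2$ when $n=1$, and exactly for $s\ge(3+\sqrt5)/2$ when $n\ge2$. The same thresholds hold for fully nonlinear equations. For linear equations we find the optimal index for every Gevrey class of coefficients.

## 1. Introduction

Write $z=(t,x,v)\in\mathbb R^d$, $d=2n+1$, with dual variable $\zeta=(\tau,\xi,\eta)$. Put $X=\partial_t+v\cdot\nabla_x$ and $\partial_j=\partial_{v_j}$. A function is in $G^s$, $s\ge1$, if locally $|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|!^s$. On an open set $\Omega$ consider
$$P=X-\sum_{i,j}a_{ij}(z)\partial_i\partial_j-\sum_jb_j(z)\partial_j-b_0(z),\tag{1.1}$$
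with real coefficients and $(a_{ij})$ symmetric and positive definite.

### Previous results

The operator $P$ is $C^\infty$-hypoelliptic by Hörmander [H]. For $\mathcal L=X-a\Delta_v$ with $0<a\in G^s$, the theory of Derridj and Zuily [DZ] gives $G^s$-hypoellipticity for $s>6$, as reported in [CLX1]. Chen, Li and Xu [CLX1] proved the following for $s\ge3$.

* **(I)** $\mathcal L$ is $G^s$-hypoelliptic for every positive $a\in G^s$.
* **(II)** If also $F\in G^s$, every weak solution of $\mathcal Lu=F(z,u,\nabla_vu)$ with $u,\nabla_vu\in L^\infty_{\rm loc}$ is in $G^s$.

To my knowledge, $s\ge3$ is still the best range known for general variable coefficients. Later work treats fractional diffusion [CLX2], Gevrey vectors [De], and analytic smoothing for the Cauchy problem under global hypotheses [CXX]. Ōkaji [Ok] studied the Gevrey index of particular hypoelliptic operators with analytic coefficients. For constant $a$, the index $2$ can be read off Kolmogorov's fundamental solution, and that case is not claimed as new.

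### New results

For $\sigma\ge1$ define
$$s_n(\sigma)=\begin{cases}\max\{\sigma,2\},&n=1,\\ \max\{\sigma,\,3-1/\sigma\},&n\ge2,\end{cases}\qquad s_n^*=\begin{cases}2,&n=1,\\ \frac{3+\sqrt5}2,&n\ge2.\end{cases}$$
Thus $s\ge s_n(s)$ if and only if $s\ge s_n^*$.

**Theorem 1.** Let the coefficients of $P$ be in $G^\sigma(\Omega)$, and let $s\ge s_n(\sigma)$. If $u\in\mathcal D'(\Omega)$ and $Pu\in G^s(\Omega)$, then $u\in G^s(\Omega)$. In particular, analytic coefficients give $G^2$-hypoellipticity in every dimension.

**Theorem 2.** Let $n\ge1$, $\sigma\ge1$ and $1\le s<s_n(\sigma)$. There are a function $a=a(v_1)\in G^\sigma(\mathbb R)$ with $\frac12\le a\le2$, and a solution $u\in C^\infty(\mathbb R^d)$ of $Xu=a\Delta_vu$, such that $u$ is not $G^s$ in any neighbourhood of $0$.

Write $Ju=(u,\nabla_vu,\nabla_v^2u)$.

**Theorem 3.** Let $u\in C^\infty(\Omega)$ be a real solution of
$$Xu=F(z,Ju),\tag{1.2}$$
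where $F$ is real and $\partial F/\partial(\nabla_v^2u)$ is positive definite along $u$. If $F\in G^s$ and $s\ge s_n^*$, then $u\in G^s(\Omega)$.

**Corollary.** Each of (I) and (II) holds if and only if $s\ge s_n^*$.

Indeed, the weak solutions in (II) are smooth by [CLX1], applied with index $\max\{s,3\}$. So sufficiency follows from Theorems 1 and 3. Necessity is Theorem 2 with $\sigma=s$.

### Method

Localizing $N$ derivatives costs $N^2$ in the energy estimate. Subellipticity supplies $|\xi|^{2/3}$ at frequency $|\xi|\approx N^s$, which leads to $s\ge3$. We add a Fourier weight that is monotone along the transport flow. Coefficients in $G^\sigma$ tolerate a weight whose logarithm varies by $N^{1/\sigma}$ over $|\eta|\lesssim N$. Such a weight supplies $|\xi|N^{1/\sigma-1}$, which leads to $s\ge3-1/\sigma$.

Weights of this kind (escape functions) come from semiclassical spectral theory: see [DSZ], and [Ro, Xi] for the Gevrey case. Our Gaussian windows are in the spirit of Christ [Ch]. Disproving regularity by superposing separated solutions goes back to Baouendi and Goulaouic [BG].

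## 2. Preliminaries

Let $u$ be a smooth solution of (1.2), with $F\in G^s$ elliptic as in Theorem 3. Put $U=(z,Ju)$, and let $\mathbf a(z)=F_J(U(z))$ be the gradient of $F$ in the variables $Ju$. The linearized operator $Pw=Xw-\mathbf a\cdot Jw$ has the form (1.1).

**Proposition 4.** We have $u\in G^s$ in each of the following cases.

* **(A)** $n\ge2$, $\mathbf a\in G^\sigma$ and $s\ge s_n(\sigma)$.
* **(B)** $s\ge s_n^*$. In this case we set $\sigma=s$.

Case (B) is Theorem 3. In Theorem 1, $u$ is smooth by [H] and may be taken real. We then apply (A) if $n\ge2$ and (B) if $n=1$.

Sections 2–4 prove Proposition 4. In both cases $s\ge\max\{2,\sigma\}$. If $n\ge2$ then $s\ge3-1/\sigma$, and if $n=1$ then $\sigma\ge2$.

### Two differentiation formulas

For $|\alpha|=k\ge1$, Faà di Bruno's formula reads
$$\partial^\alpha[F(U)]=\sum_\pi F^{(l)}(U)[\partial^{\pi_1}U,\dots,\partial^{\pi_l}U].\tag{2.1}$$
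Here $\pi$ runs over the partitions of the $k$ derivatives into nonempty blocks $\pi_1,\dots,\pi_l$. A sum over $\pi$ of a symmetric function of the block sizes equals the sum over $l$ and $k_1+\dots+k_l=k$, $k_i\ge1$, with weight $k!/(l!\prod k_i!)$. For fixed $l$ there are at most $\binom kl$ such tuples, and
$$l!\prod k_i!\le k!,\qquad \sum_{k_1+\dots+k_l=k}\ \prod k_i!\le k!,\qquad \prod k_i!\le(k-1)!\quad\text{if }l\ge2.\tag{2.2}$$
We also have
$$\partial^\alpha Xu=X\partial^\alpha u+\sum_j\alpha_{v_j}\partial^{\alpha-e_{v_j}+e_{x_j}}u.\tag{2.3}$$

### A first Gevrey bound

The next lemma uses the classical induction on nested balls, as in [Fr, CLX1].

**Lemma 5.** Near each point, $U\in G^{s'}$ for some finite $s'\ge s$.

*Proof.* For smooth $w$ supported in a fixed compact set, the maximal estimate of Rothschild and Stein [RS, §18] gives
$$\|w\|_{H^{2/3}}+\|\nabla_v^2w\|_{L^2}\le C(\|Pw\|_{L^2}+\|w\|_{L^2}).$$
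Apply this after a properly supported elliptic operator of order $\kappa$. The commutators with $P$ and $\nabla_v^2$ are bounded by $C\|(w,\nabla_vw)\|_{H^\kappa}$. Interpolation then gives
$$\|\nabla_v^2w\|_{H^\kappa}+\|(w,\nabla_vw)\|_{H^{\kappa+1/3}}\le C_\kappa(\|Pw\|_{H^\kappa}+\|w\|_{H^\kappa}).\tag{2.4}$$

Fix a relatively compact ball in $\Omega$ of radius $\delta_0\le1$. For $0<\delta\le\delta_0/2$, let $\mathcal O_\delta$ be the concentric ball of radius $\delta_0-\delta$, and let $\|\cdot\|_\delta$ be the norm of $H^d(\mathcal O_\delta)$. These spaces are algebras, uniformly in $\delta$.

Take finitely many nested cutoffs $\chi_i$ between $\mathcal O_{\delta-h}$ and $\mathcal O_\delta$. The commutator $[P,\chi_{i+1}]w$ involves only $\chi_iw$ and $\nabla_v(\chi_iw)$. Using (2.4) successively with $\kappa=-1,-\frac23,\dots,d$, we obtain, for some $q>0$ and all smooth $w$,
$$\|Jw\|_\delta\le Ch^{-q}\big(\|Pw\|_{\delta-h}+\|w\|_{L^2(\mathcal O_{\delta-h})}\big),\qquad 0<h<\delta.\tag{2.5}$$

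Let $\Phi_k(\delta)=\max_{|\alpha|=k}\|\partial^\alpha U\|_\delta$. For $|\alpha|=k\ge2$, let $\mathcal R_\alpha$ be the part of (2.1) with $l\ge2$. Then $P\partial^\alpha u$ equals $\mathcal R_\alpha$ minus the sum in (2.3).

Take $h=\delta/(2k)$ and $\delta'=\delta-2h$. First apply (2.5), on $\mathcal O_{\delta-h}$, to those $\partial^\alpha u$ that contain no $v$-derivative. For these the sum in (2.3) vanishes. Every other derivative of $u$ of order $k$ is controlled by $\Phi_{k-1}$. A second application of (2.5) therefore gives, with $q_1=2q+1$,
$$\Phi_k(\delta)\le C(k/\delta)^{q_1}\Big(\Phi_{k-1}(\delta')+\max_{|\alpha|=k}\|\mathcal R_\alpha\|_{\delta'}\Big).\tag{2.6}$$

Put $s'=s+q_1+1$. We claim that $\Phi_k(\delta)\le H(T\delta^{-q_1})^{k-1}k!^{s'}$ for suitable $H$ and $T$. Choose $H\ge1$ so that this holds for $k=1$. Assume it holds below order $k$, and put $T'=T\delta'^{-q_1}$. For $T\ge2CH$, (2.2) gives
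$$\|\mathcal R_\alpha\|_{\delta'}\le k!\sum_{l\ge2}(CH)^lT'^{\,k-l}\sum_{k_1+\dots+k_l=k}\Big(l!\prod k_i!\Big)^{s-1}\Big(\prod k_i!\Big)^{q_1+1}\le2(CH)^2T'^{\,k-2}\frac{k!^{s'}}{k^{q_1}}.$$
The same bound holds for $\Phi_{k-1}(\delta')$. Since $(\delta/\delta')^{k-2}\le e$, inequality (2.6) closes the induction when $T$ is large. Sobolev embedding finishes the proof. ∎

## 3. Reduction to a linear system

Fix a ball $\mathcal O$ of radius at most $1$ such that $U\in G^{s'}$ near $\overline{\mathcal O}$. Let $\delta(z)=\operatorname{dist}(z,\partial\mathcal O)$, $m=2d+3$ and $p=3s'+10$. For $k>m$ put
$$A_k=\max_{|\alpha|=k,\ z\in\overline{\mathcal O}}\ \delta(z)^{4p}\big(|\partial^\alpha U(z)|/k!^s\big)^{1/(k-m)}\le Ck^{s'}.$$
If $(A_k)$ is bounded, then $u\in G^s(\mathcal O)$. We assume it is unbounded and derive a contradiction.

### 3.1. An extremal derivative

For $\varepsilon>0$, choose $N$ maximizing $A_k(1+\varepsilon k)^{-s'-1}$. Then
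$$A_k\le A_N\max\{1,k/N\}^{s'+1}\qquad(k>m).$$
As $\varepsilon\to0$ we have $A_N\to\infty$, and hence $N\to\infty$. Until the end of Section 4, $\varepsilon$ is small, all limits refer to $\varepsilon\to0$, and the constants $c,C>0$ are independent of $\varepsilon$.

Let $A_N$ be attained at $\alpha_0$ and $z_0=(t_0,x_0,v_0)$. Define $r$ by
$$r^{-p}=A_N\delta(z_0)^{-4p}=\big(|\partial^{\alpha_0}U(z_0)|/N!^s\big)^{1/(N-m)}\le CN^{s'}.$$
Then $r\to0$, $r\ge N^{-1/2}$ and $\delta(z_0)\ge r^{1/4}$.

Write $\mathcal B_j=B(z_0,jr)$. On $\mathcal B_{10}$ we have $\delta\ge(1-10r^{3/4})\delta(z_0)$. Hence, with $A=r^{-p}(1+Cr^{3/4})$,
$$|\partial^\alpha U|\le CA^{(|\alpha|-m)_+}|\alpha|!^s\quad\text{on }\mathcal B_{10},\qquad|\alpha|\le N+m,\tag{3.1}$$
$$|\partial^{\alpha_0}U(z_0)|\ge e^{-Cr^{3/4}N}A^{N-m}N!^s.\tag{3.2}$$

Set $E=1$ in case (A) and $E=A$ in case (B). On $\mathcal B_{10}$,
$$|\partial^\beta\mathbf a|\le C^{|\beta|+1}E^{(|\beta|-m)_+}|\beta|!^\sigma.\tag{3.3}$$
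In case (A) this holds for all $\beta$, by hypothesis. In case (B) it holds for $|\beta|\le N$, by (2.1), (2.2), (3.1) and $\sum(k_i-m)_+\le(\sum k_i-m)_+$.

### 3.2. Parameters

Let $L=1+\sup_{\mathcal O}\sum_j|v_j|$, and define
$$R=\frac{AN^s}{6Le^s},\qquad\lambda=\lceil r^{2/3}N\rceil,\qquad\mu=\frac Nr,\qquad\rho=\frac{rR}{2L},\qquad K=\max\{E,1/r\}.$$
All of these are at most $N^C$. Moreover,
$$\mu^2\le r^3R,\qquad\lambda(K/\rho)^{1/\sigma}\to0,\qquad\text{and, if }n\ge2,\quad\mu^{3-1/\sigma}K^{1/\sigma}/R\to0.\tag{3.4}$$
The first relation follows from $s\ge2$ and $p>5$. The second quantity is $O(r^{2/3})$ in case (A) and $O(r^{2/3-1/s})$ in case (B). Since $s\ge3-1/\sigma$, the third is at most $Cr^{-3}K^{1/\sigma}/A\le Cr^{p/2-3}$.

### 3.3. The system

Put
$$w_\alpha=\frac{R^{N-|\alpha|}}{A^NN!^s}\,\partial^\alpha u,\qquad w=(w_\alpha)_{N/2\le|\alpha|\le N+2}.$$
The vector $w$ has at most $N^C$ components. We use Euclidean norms for vectors and operator norms for matrices. Since $N!/k!\ge(N/e)^{N-k}$ for $k\le N$,
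$$\frac{R^{N-k}A^kk!^s}{A^NN!^s}\le C2^{k-N}\qquad(0\le k\le N+m).\tag{3.5}$$
Thus (3.1) and (3.2) give
$$\|w\|_{C^{d+1}(\mathcal B_{10})}\le N^C,\qquad|w(z_0)|\ge N^{-C}e^{-Cr^{3/4}N}.\tag{3.6}$$

**Lemma 6.** On $\mathcal B_{10}$,
$$Xw=\sum\mathsf A_{ij}\partial_i\partial_jw+\sum\mathsf B_j\partial_jw+\mathsf Cw+g,\qquad|g|\le e^{-cN}.$$
The matrices $\mathsf A_{ij}$, $\mathsf B_j$ and $N^{-1}\mathsf C$ satisfy (3.3) for $|\beta|\le N/2$, and for all $\beta$ in case (A). Also $\mathsf A_{ij}(z_0)=a_{ij}(z_0)\,\mathrm{Id}+O(1/N)$.

*Proof.* Let $\ell=\lfloor c_1N\rfloor$, where the constant $c_1\le1/10$ is fixed below. Let $N/2\le k=|\alpha|\le N+2$. A partition in (2.1) has at most one block of size at least $k-\ell$. The partitions having such a block contribute exactly
$$\sum_{\gamma\le\alpha,\ |\gamma|\le\ell}\binom\alpha\gamma\,\partial^\gamma\mathbf a\cdot J\partial^{\alpha-\gamma}u.$$

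In any other partition, the blocks can be divided into two groups of total sizes $k',k''>\ell$. To see this, take one block larger than $\ell$ if there is one. Otherwise add blocks until their total size first exceeds $\ell$. By (2.2),
$$l!\prod k_i!\le2^lk'!\,k''!\le2^{l-\ell}k!.$$
Since $s\ge2$, (3.1) shows that these partitions contribute at most
$$k!\sum_l\binom klC^lA^{k-l}\,2^{l-\ell}k!^{s-1}\le2^{-\ell}(1+2C/A)^kA^kk!^s\le e^{-cN}A^kk!^s.$$
With (2.3) and (3.5) we obtain
$$Xw_\alpha=\sum_{\gamma\le\alpha,\ |\gamma|\le\ell}\binom\alpha\gamma R^{-|\gamma|}\partial^\gamma\mathbf a\cdot Jw_{\alpha-\gamma}-\sum_j\alpha_{v_j}w_{\alpha-e_{v_j}+e_{x_j}}+O(e^{-cN}).$$

The second sum defines a constant matrix of norm $O(N)$, which we include in $\mathsf C$. For each $\gamma$, the first sum defines a weighted shift, and $\binom\alpha\gamma\le(2N)^{|\gamma|}/\gamma!$. By (3.3), the terms with $|\gamma|=l$ give matrices whose derivatives of order $j$ have norm at most
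$$\frac{(2dN)^l}{l!\,R^l}\,C^{j+l+1}E^{(j-m)_++l}(j+l)!^\sigma\le C'^{\,j+1}E^{(j-m)_+}j!^\sigma\,(C_2l/N)^l.$$
Here we used $E\le A$, $\sigma\le s$ and $s\ge2$. The constant $C_2$ does not depend on $c_1$.

Choose $c_1\le1/(2C_2)$. Then $\sum_{1\le l\le\ell}(C_2l/N)^l=O(1/N)$, which proves the assertions about the matrices. Finally, the terms with $|\alpha-\gamma|<N/2$ are $O(2^{-N/2})$ by (3.5), and we include them in $g$. ∎

In the next section we prove
$$|w(z_0)|\le N^Ce^{-\lambda/4}.\tag{3.7}$$
Since $\log N+r^{3/4}N=o(\lambda)$, this contradicts (3.6) and proves Proposition 4.

## 4. Proof of (3.7)

In this section $\|\cdot\|$ is the $L^2$ norm, and Fourier transforms are unitary.

### 4.1. Localization

Write $(z-z_0)/r=z'=(t',x',v')$. If $n\ge2$, put $\phi=|z'|^2$. If $n=1$, we use two choices,
$$\phi=t'^2+x'^2+\phi_\iota(v'),\qquad\iota=1,2.$$
Here $\phi_\iota\in G^2(\mathbb R;[0,1])$ vanishes for $|v'|\le3\iota-2$ and equals $1$ for $|v'|\ge3\iota-1$. Then $\partial_v\phi$ is supported in $S_\iota$, where
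$$S_1=\{v:1\le|v'|\le2\},\qquad S_2=\{v:4\le|v'|\le5\}.$$
In all cases $\phi\ge1$ for $|z'|\ge8$.

Fix $\chi\in G^2$, compactly supported in $B(0,9)$ and equal to $1$ on $B(0,8)$. Put
$$\psi=\chi(z')e^{-\lambda\phi},\qquad V=\psi w,\qquad q_j=\lambda\partial_j\phi,\qquad\mathsf B_j'=\mathsf B_j-\sum_i\partial_i\mathsf A_{ij}.$$
Then $V(z_0)=w(z_0)$ and $\|V\|_{H^{d+1}}\le N^C$. Lemma 6 gives
$$XV=\sum(\partial_i+q_i)\mathsf A_{ij}(\partial_j+q_j)V+\sum\mathsf B_j'(\partial_j+q_j)V+(\mathsf C-\lambda X\phi)V+f,\tag{4.1}$$
where $f$ collects $\psi g$ and the terms with derivatives of $\chi$. Thus $\|f\|\le N^Ce^{-\lambda}$.

### 4.2. Low frequencies

For $1\le k\le N+2$ we have $\lambda k!^2\le(2N)^kk!$. Also $\sum_\pi\prod k_i!\le2^kk!$. Faà di Bruno's formula therefore gives
$$|\partial^\beta\psi|\le C(CN^2/r)^{|\beta|}\le CR^{|\beta|}\qquad(|\beta|\le N+2).$$

Let $Z_0=\{|\xi|_\infty\le R,\ |\eta|\le R,\ |\tau|\le2LR\}$. In the integral defining $\widehat{\psi\,\partial^\alpha u}$, integrate all derivatives off $u$. On $Z_0$ the result is at most $C(3LR)^{|\alpha|}$. By the choice of $R$,
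$$\int_{Z_0}|\hat V|\le N^C\frac{(3LR)^N}{A^NN!^s}\le N^C2^{-N}.\tag{4.2}$$

### 4.3. High frequencies

The complement of $Z_0$ is covered by the following sets $Z$.

* **(a)** $\{|\xi|_\infty\le R,\ |\eta|\ge R\}$.
* **(b)** $\{|\xi|_\infty\le R,\ |\tau|\ge2LR\}$.
* **(c)** If $n\ge2$: the sets $\{|\xi_j|\ge R\}$, $1\le j\le n$.
* **(d)** If $n=1$: the sets $Z_1=\{|\xi|\ge R,\ |\tau+v_0\xi|\ge3r|\xi|\}$ and $Z_2=\{|\xi|\ge R,\ |\tau+v_0\xi|<3r|\xi|\}$.

When $n=1$, we use $\iota=2$ for $Z_2$ and $\iota=1$ for all other sets.

**Lemma 7.** For each of these sets, $\|1_Z\hat V\|\le N^Ce^{-\lambda/2}$.

This lemma implies (3.7). Indeed, Cauchy–Schwarz gives
$$\int_Z|\hat V|\le C\|1_Z\hat V\|^{1/2}\|V\|_{H^{d+1}}^{1/2}\le N^Ce^{-\lambda/4}.$$
We then use (4.2) and Fourier inversion at $z_0$. The two choices of $V$ for $n=1$ cause no difficulty. The set $Z_2$ is invariant under translations in $\eta$, so $\int_{Z_2}e^{iz_0\cdot\zeta}\hat V\,d\zeta$ depends only on $V|_{v=v_0}$. This restriction is the same for both choices.

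The rest of this section proves Lemma 7.

**Step 1: the weight.** Let $Z^\rho$ denote the $\rho$-neighbourhood of $Z$. Fix a Schwartz function $k\ge0$ with compactly supported Fourier transform, such that $\int k=1$ and $\int_{|\zeta|\ge1/2}k\le1/10$. Put
$$\theta=1+1_{Z^{\rho/2}}*\rho^{-d}k(\cdot/\rho).$$
Then $1\le\theta\le2$ and $|\nabla\theta|\le C/\rho$. Moreover $\theta\ge1.9$ on $Z$, and $\theta\le1.1$ outside $Z^\rho$. In cases (b)–(d), $\theta$ is independent of $\eta$.

Fix also an odd function $\Gamma:\mathbb R\to[-1,1]$ whose derivative is a strictly positive Schwartz function with compactly supported Fourier transform. Define $\Theta=\theta^\lambda$ in cases (a), (b) and (d). In case (c) define
$$\Theta=\theta^\lambda G^\nu,\qquad G=2+\Gamma(\xi_j/R)\,\Gamma(\eta_j/\mu),\qquad\nu=\lceil\mu^3/R\rceil.$$
Set $\nu=0$ in the other cases. By (3.4) and $r^2N\ge1$, we have $\nu\le2r^2N=o(\lambda)$.

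Under a translation by $\zeta'$, the function $\log\theta$ changes by at most $C\min\{1,|\zeta'|/\rho\}$, and $\log G$ by at most $C\min\{1,|\zeta'|/\mu\}$. Using $\min\{1,y\}\le y^{1/\sigma}$, $\nu\le1+\mu^3/R$ and (3.4), we get
$$\frac{\Theta(\zeta+\zeta')}{\Theta(\zeta)}\le C\exp\Big(o(1)\min\{(|\zeta'|/K)^{1/\sigma},N\}\Big).\tag{4.3}$$
The exponents $\lambda$ and $\nu$ are integers, and $\lambda/\rho+\nu/\mu=O(r^3)$. Hence
$$|\nabla\log\Theta|\le r,\quad\text{and the convolution kernel of $\Theta(D)$ is supported in }B(0,r).\tag{4.4}$$
Write $\|Y\|_\Theta=\|\Theta(D)Y\|$.

**Step 2: multiplication operators.** We claim that, for $Y\in C_c^\infty(\mathcal B_9)$,
$$\|\mathsf MY\|_\Theta\le C\vartheta^{1/2}\|Y\|_\Theta\tag{4.5}$$
in the following two situations:

* $\vartheta=1$, and $\mathsf M$ is one of $\mathsf A_{ij}$, $\mathsf B_j'$, $N^{-1}\mathsf C$, $r\partial_j\phi$, $rX\phi$;
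* $\vartheta=r$, and $\mathsf M=\mathsf A_{ij}-\mathsf A_{ij}(z_0)$.

Suppose first that $\sigma>1$. Multiply $\mathsf M$ by a fixed $G^\sigma$ function of $z'$ that equals $1$ on $\mathcal B_9$ and is supported in $\mathcal B_{10}$. By Lemma 6, the product $\mathsf M_1$ satisfies
$$|\partial^\beta\mathsf M_1|\le C^{|\beta|+1}K^{|\beta|}|\beta|!^\sigma\quad(|\beta|\le N/3),\qquad|\partial^\beta\mathsf M_1|\le C\vartheta r^{-|\beta|}\quad(|\beta|\le2d+2).$$
Each bound gives an estimate for $\widehat{\mathsf M_1}$ by integration by parts. The geometric mean of the two estimates is
$$|\widehat{\mathsf M_1}(\zeta')|\le C\vartheta^{1/2}r^d(1+r|\zeta'|)^{-d-1}\exp\big(-c\min\{(|\zeta'|/K)^{1/\sigma},N\}\big).$$
Now (4.3) and Young's inequality give (4.5).

Suppose next that $\sigma=1$, so that we are in case (A). By (4.4), $\Theta(D)Y$ is supported in $\mathcal B_{10}$, and $\|[\Theta(D),z_i]Y\|\le r\|Y\|_\Theta$. Therefore $\|(z-z_0)_iY\|_\Theta\le11r\|Y\|_\Theta$. Iterating,
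$$\|(z-z_0)^\beta Y\|_\Theta\le(11r)^{|\beta|}\|Y\|_\Theta.$$
This handles $r\partial_j\phi=2v_j'$ and $rX\phi=2t'+2v\cdot x'$. The other multipliers have Taylor coefficients at $z_0$ bounded by $C^{|\beta|+1}$. Summing their Taylor series proves (4.5).

**Step 3: two energy estimates.** Put $W=\Theta(D)V$. Let $\kappa(v)=\lambda/r$ in cases (a)–(c), and $\kappa(v)=(\lambda/r)1_{S_\iota}(v)$ in case (d). In all cases $\sup\kappa=o(\mu)$. Define
$$[Y]^2=\|\kappa Y\|^2+\mu\|Y\|^2,\qquad\mathcal E=[W]^2+\|f\|_\Theta^2.$$

Apply $\Theta(D)$ to (4.1) and pair with a function $Y$ such that $Y,\nabla_vY\in L^2$. By (4.5),
$$\begin{aligned}&\Big|\langle\Theta(D)XV,Y\rangle+\sum\langle\Theta(D)\mathsf A_{ij}\partial_jV,\partial_iY\rangle\Big|\\&\qquad\le C(\|\nabla_vW\|+[W])[Y]+C[W]\|\nabla_vY\|+\|f\|_\Theta\|Y\|.\end{aligned}\tag{4.6}$$
In case (d) we also used that $|q_1|\le C\kappa$, and that $q_1$ depends only on $v$ and so commutes with $\Theta(D)$.

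On the Fourier side $X$ is $i\tau-\xi\cdot\nabla_\eta$. Thus
$$\Theta(D)XV=XW+(\xi\cdot\nabla_\eta\log\Theta)(D)W.$$
Take $Y=W$ and real parts in (4.6). The operator $X$ is skew-symmetric. By Lemma 6 and (4.5), $\mathsf A_{ij}$ acts as $a_{ij}(z_0)\mathrm{Id}+o(1)$ in the norm $\|\cdot\|_\Theta$. Ellipticity gives
$$\int\big(c|\eta|^2+\xi\cdot\nabla_\eta\log\Theta\big)|\hat W|^2\,d\zeta\le C\mathcal E.\tag{4.7}$$

In cases (b) and (d) we need a second estimate. Here $\Theta$ is independent of $\eta$, so (4.7) says that $\|\nabla_vW\|^2\le C\mathcal E$. Let $\tilde W(\tau,\xi,v)$ be the Fourier transform in $(t,x)$. Put
$$\omega=\tau+v\cdot\xi,\qquad\Lambda=(1+|\xi|^2)^{1/6},\qquad T=\max\{-1,\min\{1,\omega/\Lambda^2\}\}.$$
Use (4.6) with $\tilde Y=T\tilde W$. Since $|T|\le1$ and $|\nabla_vT|\le\Lambda$,
$$\mathcal I:=\int\omega T|\tilde W|^2\le C\mathcal E+C\mathcal E^{1/2}\|\Lambda\tilde W\|.$$

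For $|\xi|\ge1$, the set $\{v:|\omega|\le\Lambda^2\}$ is a slab of width at most $3/\Lambda$. Outside it, $\omega T\ge\Lambda^2$. Compare $\tilde W$ on this slab with its values on the adjacent slab of equal width, using the fundamental theorem of calculus. For $|\xi|\le1$, $\Lambda$ is bounded. Together these give
$$\|\Lambda\tilde W\|^2\le C(\mathcal I+\|\nabla_vW\|^2+\|W\|^2)\le C(\mathcal I+\mathcal E).$$
The last two displays and $|\omega|\le\omega T+\Lambda^2$ yield
$$\int(|\omega|+\Lambda^2)|\tilde W|^2\,d\tau\,d\xi\,dv\le C\mathcal E.\tag{4.8}$$

**Step 4: positivity over $Z^\rho$.** We use (4.7) in cases (a) and (c), and (4.8) in cases (b) and (d). Move $C[W]^2$ to the left side. This subtracts $C(\kappa^2+\mu)=o(\mu^2)$ from the factor in the integrand. We check that the resulting factor is at least $1$ for frequencies in $Z^\rho$, and at least $-C\mu^2$ everywhere.

*Case (a).* We have $|\xi|\le CR$ on $Z^{\rho/2}$, and $k$ is a Schwartz function. Hence $|\xi\cdot\nabla_\eta\log\Theta|\le C\lambda R/\rho\le C\mu$ everywhere. On $Z^\rho$ we have $|\eta|\ge R/2\gg\mu$.

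*Case (b).* The function $\tilde W$ is supported in $|v-v_0|\le9r$. For such $v$, and frequencies in $Z^\rho$, we have $|\omega|\ge R-L\rho\ge R/2\gg\mu^2$.

*Case (c).* Everywhere,
$$\xi\cdot\nabla_\eta\log\Theta=\frac{\nu\,\xi_j\Gamma(\xi_j/R)\,\Gamma'(\eta_j/\mu)}{\mu G}\ge0.$$
On $Z^\rho$ we have $|\xi_j|\ge R/2$. If $|\eta_j|\le\mu$, the displayed term is at least $c\nu R/\mu\ge c\mu^2$. Otherwise $c|\eta|^2\ge c\mu^2$.

*Case (d).* For frequencies in $Z_\iota$ and $v\in S_\iota$, we have $|\omega|\ge r|\xi|\ge rR$. So over $Z_\iota^\rho$ we have $|\omega|\ge rR/2\gg\mu^2$ wherever $\kappa\ne0$. Also $\Lambda^2\ge(R/2)^{2/3}\gg\mu$ over $Z_\iota^\rho$.

In every case it follows that
$$\|1_{Z^\rho}\hat W\|\le C\mu\|1_{\mathbb R^d\setminus Z^\rho}\hat W\|+C\|f\|_\Theta\le N^C3^\nu\big(1.1^\lambda+2^\lambda e^{-\lambda}\big).$$
On $Z$ we have $\Theta\ge1.9^\lambda$. Since $\log(1.9/1.1)>1/2$ and $\nu=o(\lambda)$, Lemma 7 follows. This completes the proofs of Proposition 4 and of Theorems 1 and 3. ∎

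## 5. Proof of Theorem 2

The notation of this section is independent of Sections 2–4. The main case is $n\ge2$, $\sigma>1$ and $s<3-1/\sigma$. For large $\lambda$ put
$$\xi=\lambda^{3-1/\sigma},\qquad h=(\lambda/\xi)^{1/2}.$$
Then $\xi\ge\lambda^2$ and $\lambda^3/\xi=\lambda^{1/\sigma}\to\infty$. We will construct one real function $b\in G^\sigma$ for which
$$f''=Qf,\qquad Q(y)=i\xi y\,b(y)-\lambda^2,\tag{5.1}$$
has a nonzero bounded solution on $\mathbb R$ for a sequence $\lambda\to\infty$.

### 5.1. Solutions on the half-lines

Let $\mathcal C$ be the set of smooth real functions $b$ with $b(0)=1$, $b(y)=1$ for $|y|\ge1$, and $\|b-1\|_{C^2}\le1/2$.

**Lemma 8.** The following holds for large $\lambda$, uniformly in $b\in\mathcal C$. There is a continuous function $f_b$, with $f_b(0)=1$, that solves (5.1) on each half-line and satisfies
$$|f_b(y)|\le2\exp\big(-c\min\{\xi y^2/\lambda,\ \xi^{1/2}|y|^{3/2}\}\big),\tag{5.2}$$
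$$e^{i\lambda hY}f_b(hY)\to e^{-Y^2/4}\quad\text{locally uniformly as }\lambda\to\infty.\tag{5.3}$$
For fixed $\lambda$, the jump $D(b)=f_b'(0+)-f_b'(0-)$ is continuous in $b$ for the supremum norm. Moreover,
$$D(b)=D(1)-i\xi\int_{\mathbb R}y(b-1)f_bf_1\,dy,\qquad|D(1)|\le C\lambda e^{-\frac43\lambda^{1/\sigma}}.\tag{5.4}$$

*Proof.* We use the Liouville–Green method [Ol, Ch. 6]. Put
$$S(y)=i\lambda\int_0^y\big(1-i\xi y'b(y')/\lambda^2\big)^{1/2}dy',$$
with the principal square root, and let $A$ be a continuous branch of $(S')^{-1/2}$. The real part of $S'$ has the sign of $y$, and its modulus is at least $c\min\{\xi|y|/\lambda,(\xi|y|)^{1/2}\}$. Since $|Q'|+|Q''|\le C\xi$ and $|Q|\ge c(\lambda^2+\xi|y|)$,
$$\int|AA''|\le C\int\big(|Q'|^2|Q|^{-5/2}+|Q''||Q|^{-3/2}\big)\le C(\xi\lambda^{-3}+\lambda^{-1})\to0.$$

On $\pm y\ge0$, the function $Ae^{-S}k$ solves (5.1) provided that
$$k(y)=1-\frac12\int_y^{\pm\infty}\big(1-e^{2S(y)-2S(y')}\big)(AA''k)(y')\,dy'.$$
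The exponential has modulus at most $1$. So a contraction argument gives a solution with $k=1+o(1)$ and $|k'|\le|S'|$. Normalizing at $0$, we obtain, uniformly on $\mathbb R$,
$$f_b=(1+o(1))\,(1-i\xi yb/\lambda^2)^{-1/4}e^{-S}.$$
This proves (5.2), and $f_b'$ also tends to $0$ at infinity. Statement (5.3) follows from the expansion
$$S(y)=i\lambda y+\frac{\xi y^2}{4\lambda}+O\big((\xi/\lambda+\xi^2/\lambda^3)|y|^3\big),\qquad y=O(h).$$

For $\pm y\ge1$, the function $f_b$ is a multiple of the decaying solution
$$\operatorname{Ai}\big(e^{\pm2\pi i/3}\xi^{-2/3}(\lambda^2-i\xi y)\big).\tag{5.5}$$
Continuity of $D$ therefore follows from continuous dependence for (5.1) on $[-1,1]$. Integrating $(f_b'f_1-f_bf_1')'=i\xi y(b-1)f_bf_1$ over both half-lines gives the identity in (5.4).

For $b=1$, the two functions (5.5) solve (5.1) on all of $\mathbb R$. We use two standard facts about Airy functions [Ol, Ch. 11]. The Wronskian of the two functions has modulus $\xi^{1/3}/(2\pi)$, and
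$$|\operatorname{Ai}(e^{\pm2\pi i/3}x)|\sim(2\sqrt\pi)^{-1}x^{-1/4}e^{\frac23x^{3/2}}\qquad(x\to+\infty).$$
Taking $x=\lambda^2\xi^{-2/3}$ gives $|D(1)|\sim2\lambda e^{-\frac43\lambda^3/\xi}$. ∎

### 5.2. The coefficient

For $j\ge1$ let $y_j=4^{-j}$. Choose a real $\psi_j\in G^{(1+\sigma)/2}$, compactly supported in $|y|<y_j/2$, with $\psi_j(0)=1$. The intervals $|y-y_j|\le y_j/2$ are disjoint.

The numbers $\lambda_j$ will be chosen successively, each sufficiently large. Let $\xi_j$ and $h_j$ correspond to $\lambda_j$, and put $\delta_j=\exp(-\lambda_j^{1/\sigma})\le2^{-j}$. The set
$$\mathcal K=\{p\in\ell^2(\mathbb N;\mathbb C):|p_j|\le\delta_j\text{ for all }j\}$$
is compact and convex. For $p\in\mathcal K$ define the real function
$$b_p(y)=1+\sum_j\beta_j(y-y_j),\qquad\beta_j(y)=y\psi_j(y)\big(p_je^{2i\lambda_jy}+\bar p_je^{-2i\lambda_jy}\big).$$

Since $(1+\sigma)/2<\sigma$, we have $|(y\psi_j)^{(k)}|\le C_jk!^\sigma$. Also $(2\lambda_j)^k\delta_j^{1/2}\le C_\sigma^kk!^\sigma$. By Leibniz's rule,
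$$|\beta_j^{(k)}|\le2C_j\delta_j^{1/2}(1+C_\sigma)^kk!^\sigma.$$
Take the $\lambda_j$ so large that $\sum C_j\delta_j^{1/2}$ is small. Then $b_p\in G^\sigma$, and $b_p(\cdot+y_j)\in\mathcal C$ for all $j$ and all $p\in\mathcal K$.

Fix $j$, and let $D_j(p)$ be the jump in Lemma 8 for $\lambda=\lambda_j$ and $b=b_p(\cdot+y_j)$. We evaluate (5.4) as $\lambda_j\to\infty$. All estimates are uniform in $p$ and in the other $\lambda_k$.

Substitute $y=h_jY$. By (5.2) and $\xi^{1/2}h^{3/2}\ge1$, we have $|f_b|,|f_1|\le2e^{-c\min\{Y^2,|Y|^{3/2}\}}$. Dominated convergence and (5.3) give
$$\int y\beta_jf_bf_1\,dy=h_j^3\Big(\int Y^2e^{-Y^2/2}\big(p_j+\bar p_je^{-4i\lambda_jh_jY}\big)dY+o(\delta_j)\Big)=h_j^3\big(\sqrt{2\pi}\,p_j+o(\delta_j)\big).$$
The last step uses $\lambda_jh_j\to\infty$.

The remaining part of $b-1$ is supported in $|y|\ge y_j/2$. By (5.2) and $\xi_j\ge\lambda_j^2$, its contribution to the integral is $O(e^{-c_j\lambda_j})$. This is $o(h_j^3\delta_j)$ because $\sigma>1$. Finally, $|D(1)|\le C\lambda_j\delta_j^{4/3}=o(\xi_jh_j^3\delta_j)$.

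Hence, once $\lambda_j$ exceeds a threshold depending only on $j$,
$$\frac{iD_j(p)}{\sqrt{2\pi}\,\xi_jh_j^3}=p_j+e_j(p),\qquad|e_j(p)|\le\delta_j\quad\text{on }\mathcal K.$$
Each $e_j$ is continuous, so $p\mapsto(-e_j(p))_j$ is a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $p$. For this $p$, every $D_j(p)$ vanishes.

We thus obtain, for each $j$, a function $F_j\in C^\infty(\mathbb R)$ such that
$$F_j''=\big(i\xi_j(y-y_j)b_p(y)-\lambda_j^2\big)F_j,\qquad F_j(y_j)=1,\qquad|F_j|\le2.\tag{5.6}$$

### 5.3. The solution

Put $a=1/b_p(v_1)$. Then $a\in G^\sigma$ and $\frac12\le a\le2$. By (5.6), the functions
$$u_j=\exp\big(i\xi_j(x_1-y_jt)+\lambda_jv_2\big)F_j(v_1)$$
solve $Xu_j=a\Delta_vu_j$. This is where $n\ge2$ is used.

Let $N_j=\lceil\lambda_j\log\lambda_j\rceil$. When choosing the $\lambda_j$, we also require
$$N_j\ge j,\qquad\xi_{j+1}\ge10\,\xi_j,\qquad e^{-N_{j+1}}\xi_{j+1}^{N_j}\le2^{-j}.$$
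By (5.6) and interpolation, each fixed derivative of $u_j$ is $O(e^{C\lambda_j})$ on compact sets. Hence $u=\sum_je^{-N_j}u_j$ converges in $C^\infty(\mathbb R^d)$ and solves $Xu=a\Delta_vu$.

At the points $z_j=(0,0,(y_j,0,\dots,0))$, which tend to $0$, we have for large $j$
$$|\partial_{x_1}^{N_j}u(z_j)|\ge(\xi_j/e)^{N_j}-2(\xi_j/10)^{N_j}-2\ge\tfrac12(\xi_j/e)^{N_j}.$$
If $u$ were $G^s$ near $0$, this would force $\lambda_j^{3-1/\sigma}\le C(\lambda_j\log\lambda_j)^s$. That is false for $s<3-1/\sigma$. Since $a$ is real, the real or the imaginary part of $u$ is a real counterexample.

### 5.4. The remaining cases

Two classical obstructions, valid for every $n\ge1$, cover the rest of Theorem 2.

If $s<2$, take $a=1$ and $u_j=\exp(2i\lambda_j^2t+(1+i)\lambda_jv_1)$. Repeat §5.3 with $\xi_j=2\lambda_j^2$, using $t$-derivatives at the origin.

If $s<\sigma$, choose $a\in G^\sigma(\mathbb R)$ with $\frac12\le a\le2$ that is not $G^s$ near $0$. Put $u=t+H(v_1)$, where $H''=1/a$. Then $Xu=a\Delta_vu$, and $u$ is not $G^s$ near $0$. ∎
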